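\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Asm}[Lem]{Assumption}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\acc}{acc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ult}{Ult}
\DeclareMathOperator{\cf}{cf}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\rest}{{\restriction}}

\begin{document}

\title{Winning the pressing down game but Banach Mazur on no ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Starting with a measurable, we construct a model in which nonempty wins the
  pressing down game of length $\omega_1$ on every stationary subset of
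  $\omega_2$ consisting of ordinals of cofinality $\omega_1$, while empty wins
  the Banach Mazur game of length $\omega+1$ for every ideal on every set.
  The model satisfies $2^{\aleph_1}=\aleph_4$, and no smaller value is possible.
\end{abstract}

\maketitle

\section{Introduction}

For regular $\theta<\kappa$, let $E^\kappa_\theta$ be the set of ordinals below
$\kappa$ of cofinality $\theta$. All ideals in this paper are proper and contain
the singletons.

We compare two games in which the players, empty and nonempty, produce a
decreasing sequence of positive sets, and nonempty tries to keep the
intersection positive. In the Banach Mazur game $\BM(\J)$, both players may
shrink the current set to any $\J$-positive subset. In the pressing down game
$\PD(S)$, which starts with a stationary set $S$, empty presents regressive
functions and nonempty has to make them constant. (Section~\ref{sec:def} has the
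definitions.)

Kellner, Pauna and Shelah \cite{KPS} proved, relative to a measurable, that
nonempty can win $\PD_{<\omega_1}(E^{\omega_2}_{\omega_1})$ without winning
$\BM_{\le\omega}$ for any restriction of the nonstationary ideal. Kellner and
Shelah \cite{KS} went further: there can be a nowhere precipitous normal ideal on
$\omega_2$ for which nonempty wins the pressing down game on every positive set.
(The reduction to a measurable rests on Gitik \cite{Gpath}.)

Each of these results spoils the Banach Mazur game for one ideal and its
restrictions. In the model of \cite{KPS}, nonempty wins $\PD$ precisely because
nonempty wins $\BM$ for another ideal. There is also a general theorem in this
direction. Foreman, Magidor and Zeman \cite{FMZ} consider the Welch game, a
relative of $\PD$ on an inaccessible $\kappa$. If $2^\kappa=\kappa^+$ and $\kappa$
carries no saturated ideal, they turn a winning strategy for length $\omega_1$
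into a normal ideal with a $\sigma$-closed dense family of positive sets.

So one should ask: If nonempty wins $\PD$, is there always \emph{some} ideal for
which nonempty wins $\BM$? The answer is no, even if empty may choose the
starting set of $\PD$.

\begin{Thm}\label{thm:main}
  Let $\theta=\aleph_1$. The conjunction of the following is consistent relative
  to a measurable.
  \begin{enumerate}
    \item Nonempty wins $\PD_{<\theta}(S)$ for every stationary
      $S\subseteq E^{\theta^+}_\theta$.
    \item For every ideal $\J$ on any set, empty wins $\BM_{\le\omega}(\J)$,
      whoever moves first. Nonempty does not even have a strategy to keep the
      intersection of $\omega$ many moves nonempty.
    \item $2^\theta=\theta^{+3}$.
  \end{enumerate}
  Any $\aleph_n$ with $1\le n<\omega$ can be used for $\theta$ as well.
\end{Thm}

The main part of the proof is a forcing that ruins all $\theta^+$-complete ideals
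on $\theta^+$ and preserves nonempty's wins in the pressing down game
(Theorem~\ref{thm:force}). It uses no inner model theory, and it can be applied
to the model of \cite{KS} too (Corollary~\ref{cor:KS}).

Kellner and Shelah \cite[Section 2]{KS} raise the problem of destroying all
(normal) precipitous ideals while keeping a strategy for $\PD$, and suspect that
it may be impossible. We show that a measurable does not suffice for this. So
``empty wins $\BM_{\le\omega}(\J)$'' in Theorem~\ref{thm:main} cannot be improved
to ``$\J$ is not precipitous''. The cardinal arithmetic cannot be improved
either.

\begin{Thm}\label{thm:opt}
  Let $\theta$ be regular and uncountable, and assume that nonempty wins
  $\PD_{<\theta}(\theta^+)$.
  \begin{enumerate}
    \item If $0^\dagger$ does not exist, then $\theta^+$ carries a normal
      precipitous ideal.
    \item If $2^\theta\le\theta^{++}$, then nonempty wins $\BM_{<\theta}(\J)$ for
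      some $\theta^+$-complete ideal $\J$ on $\theta^+$.
  \end{enumerate}
\end{Thm}

We do not decide whether the problem of Kellner and Shelah can be solved with
larger cardinals.

Several of our tools come from earlier work. The closed sets of
Section~\ref{sec:prep} are a variant of the subadditive colourings and indexed
squares of \cite{Tod,CFM}. Section~\ref{sec:PD} handles sequences of conditions
with a common root, as is done for the Levy collapse in \cite{KPS}. The idea of
extracting a precipitous ideal from a generic embedding, which is behind
Theorem~\ref{thm:opt}, goes back to Gitik \cite{Gpath,Gnormal}; see also
\cite{FG,GT}. In particular, the tree used for \ref{thm:opt}(2) is modelled on
the constructions of \cite{Gnormal} and \cite{FMZ}. For the related cut and
choose games see \cite{HSTW}.

\section{The games, and known results}\label{sec:def}

Throughout, $\theta$ is regular and uncountable, and $\kappa=\theta^+$. ``Almost
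all'' means all but fewer than $\kappa$ many. A player \emph{wins} a game if that
player has a winning strategy. Normal ideals on $\kappa$ are assumed to contain
the bounded sets, and $\NS$ is the nonstationary ideal on $\kappa$. For a
$\J$-positive set $S$, we let $\J\rest S=\{A: A\cap S\in\J\}$.

\begin{Def}
  Let $\J$ be an ideal, $\I$ a normal ideal on $\kappa$, and $S\subseteq\kappa$
  an $\I$-positive set.
  \begin{itemize}
    \item In round $\varepsilon<\zeta$ of $\BM_{<\zeta}(\J)$, empty picks a
      $\J$-positive set contained in all earlier moves, and nonempty picks a
      $\J$-positive subset of it. Empty wins the run if in some round the
      intersection of the earlier moves is in $\J$. We write $\BM_{\le\omega}$
      for $\BM_{<\omega+1}$.
    \item The \emph{ideal game} on $\J$ has $\omega$ rounds of the same kind.
      Nonempty wins the run if the intersection of the moves is not empty.
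    \item In round $\varepsilon<\zeta$ of $\PD_{<\zeta}(\I,S)$, empty picks a
      regressive $f:\kappa\to\kappa$. Nonempty picks an $\I$-positive subset of
      $S$, contained in nonempty's earlier moves, on which $f$ is constant.
      Nonempty wins the run if this succeeds in every round. We omit $\I$ if
      $\I=\NS$.
    \item $\J$ is \emph{bad} if empty wins $\BM_{\le\omega}(\J)$ and nonempty
      does not win the ideal game on $\J$.
  \end{itemize}
\end{Def}

If nonempty is allowed to open a Banach Mazur game and plays $S$, what remains is
the game for $\J\rest S$. So \ref{thm:main}(2) just says that all ideals are bad.

Suppose that a winning strategy $\sigma$ of nonempty for $\PD_{<\theta}(\I,S)$ is
given. A \emph{position} is a partial run $t$ of length $<\theta$ that follows
$\sigma$. We let $T(t)$ be the intersection of $S$ with nonempty's moves in $t$.
This set is $\I$-positive, since $\sigma$ has an answer in the next round. The
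union of an increasing sequence of fewer than $\theta$ positions is a position.

\begin{Lem}\label{lem:hom}
  Let $t$ be a position, $\gamma<\kappa$, and $\mathcal F$ a family of fewer than
  $\theta$ functions defined on $T(t)$. Then $t$ has an extension $t'$ such that
  $T(t')\cap\gamma=\emptyset$ and each $F\in\mathcal F$ is constant or injective
  on $T(t')$. In particular, $F$ is constant there if it takes at most $\theta$
  values.
\end{Lem}

\begin{proof}
  We may assume $\gamma\ge2$. Empty removes $\gamma$ by playing the
  characteristic function of $\kappa\setminus\gamma$, and then treats the
  functions one at a time. Given $F$, let $F'(\xi)$ be the least $\eta\in T(t)$
  with $F(\eta)=F(\xi)$. After one round, the current set is contained in or
  disjoint from $\{\xi:F'(\xi)=\xi\}$. In the first case $F$ is injective on it.
  In the second case $F'$ is regressive on it, and one more round makes $F'$, and
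  hence $F$, constant.
\end{proof}

Consequently there is no injection of $\kappa$ into $2^\mu$ for $\mu<\theta$, as
all its coordinates could be made constant. So the existence of $\sigma$ implies
$\theta^{<\theta}=\theta$.

A \emph{$\rho$-model} is a model $L[U]$ in which $U$ is a normal ultrafilter on
$\rho$. We will use the following results.

\begin{Thm}\label{thm:old}
  \begin{enumerate}
    \item (Galvin, Jech, Magidor \cite{GJM}.) If empty does not win the ideal
      game on $\J$, then $\J$ is precipitous, i.e., all its generic ultrapowers
      are wellfounded. The converse holds too.
    \item (Magidor \cite{JMMP}, cf.\ \cite[Section 2]{KPS}.) If there is a
      measurable above $\theta$, then a modification of the Levy collapse turns
      it into $\theta^+$ and forces that nonempty wins
      $\BM_{<\theta}(\NS\rest E^{\theta^+}_\theta)$. In the extension, nonempty
      therefore wins $\PD_{<\theta}(S)$ for all stationary
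      $S\subseteq E^{\theta^+}_\theta$.
    \item (Standard; for the last claim see \cite[Section 4]{KS}.) In a
      $\kappa$-cc extension, a normal ideal $\I$ on $\kappa$ generates a normal
      ideal $\bar\I$. If $\I=\NS$, then $\bar\I$ is the nonstationary ideal of
      the extension. If $\I$ is nowhere precipitous, then so is $\bar\I$.
    \item (Core model theory, see \cite{Mit} and \cite[7.4.8, 7.4.11]{Zem}.)
      Assume that $0^\dagger$ does not exist, and that in a set forcing extension
      there is a nontrivial elementary $j:V\to M$ with $M$ transitive. Then there
      is a $\rho$-model for some $\rho$. If $L[U]$ is the one with $\rho$ least,
      then $L[U]$ is the core model, and $j\rest L[U]$ is an iterated ultrapower
      map by $U$ and its images. In particular the critical point of $j$ is
      $\rho$.
    \item (Kunen \cite{Kun}, cf.\ \cite[Chapter 19]{Jech}.) Let $L[U]$ be a
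      $\rho$-model, let $i_\eta$ be the map into its $\eta$-th iterate, and set
      $\rho_\eta=i_\eta(\rho)$. Every element of the $\eta$-th iterate has the
      form $i_\eta(h)(a)$, where $h\in L[U]$ has domain $[\rho]^n$ and $a$ is an
      $n$-element subset of $\{\rho_\xi:\xi<\eta\}$. The $\omega$-th iterate is
      $L[F]$, where $F$ is the filter on $\rho_\omega$ generated by the tails of
      $\{\rho_n:n<\omega\}$.
  \end{enumerate}
\end{Thm}

\section{Overview of the proof}

Sections \ref{sec:prep}--\ref{sec:PD} establish the following theorem of ZFC.

\begin{Thm}\label{thm:force}
  Assume $\theta^{<\theta}=\theta$. There is a set forcing which adds no
  sequences of ordinals of length $<\theta$, preserves $\kappa$ and $\kappa^+$,
  and has these properties.
  \begin{enumerate}
    \item In the extension, $2^\theta=2^\kappa=\kappa^{++}$, and every
      $\kappa$-complete ideal on $\kappa$ is bad.
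    \item Every normal ideal $\I$ on $\kappa$ generates a normal ideal $\bar\I$,
      and $\NS$ generates the new nonstationary ideal.
    \item If nonempty wins $\PD_{<\theta}(\I,S)$ in the ground model, then
      nonempty wins $\PD_{<\theta}(\bar\I,S)$ in the extension.
    \item If nonempty wins $\PD_{<\theta}(\I,S')$ for all positive
      $S'\subseteq S$ in the ground model, then nonempty wins
      $\PD_{<\theta}(\bar\I,S')$ for all positive $S'\subseteq S$ of the
      extension.
  \end{enumerate}
\end{Thm}

\subsection*{Step 1}
Without adding $\kappa$-sequences, we obtain a family of ``small'' subsets of
$\kappa^{++}\times\kappa\times\kappa^+$ (Section~\ref{sec:prep}). On each part
that is bounded in the last coordinate, the family is generated by a partition.

\subsection*{Step 2}
We add a generic set that has finite intersection with all small sets
(Section~\ref{sec:BM}). It codes $\kappa^{++}$ many sequences
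$(A_{i,\beta})_{\beta<\kappa^+}$ of subsets of $\kappa$. Infinitely many terms of
one sequence always have bounded intersection. For any $\kappa$-complete ideal,
one of the sequences is so generic that every positive set has positive
intersection with all terms from some point on. Empty wins by playing these terms.

\subsection*{Step 3}
A regressive function depends only on a bounded part of the forcing. Nonempty can
protect that part by adding zeros before the function is decided. This lifts the
strategies for $\PD$ to the extension (Section~\ref{sec:PD}).

\subsection*{Step 4}
If $0^\dagger$ does not exist, arbitrary ideals reduce to $\kappa$-complete ideals
on $\kappa$, and Theorem~\ref{thm:main} follows (Section~\ref{sec:all}).

\medskip
Theorem~\ref{thm:opt} is proved in Section~\ref{sec:opt}.

\section{Preparing the ground model}\label{sec:prep}

\begin{Lem}\label{lem:prep}
  There is a forcing that adds no $\kappa$-sequences of ordinals and forces
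  $\square_\kappa$, $2^\kappa=\kappa^+$, and the following statement, where
  $\lambda=\kappa^{++}$:
  \begin{itemize}
    \item[$(*)$] There is $b:\lambda\times\kappa^+\to\kappa$ such that for every
      partial function $s$ from $\lambda$ to $\kappa$ of size $\le\kappa$ and all
      sufficiently large $\delta<\kappa^+$, we have $b(i,\delta)>s(i)$ for almost
      all $i\in\dom(s)$.
  \end{itemize}
\end{Lem}

\begin{proof}
  First add a $\square_\kappa$-sequence by initial segments (see \cite{CFM}), and
  then a Cohen subset of $\kappa^+$. This adds no $\kappa$-sequences and gives
  $\square_\kappa$ and $2^\kappa=\kappa^+$. Work in the resulting model.

  A condition of the third forcing is a tuple $(u,\gamma,f,F)$, where
  $u\in[\lambda]^{\le\kappa}$, $\gamma<\kappa^+$, $f:u\times\gamma\to\kappa$, and
  $F$ is a set of at most $\kappa$ partial functions from $u$ to $\kappa$. A
  condition $(u',\gamma',f',F')$ is stronger if it extends all four components
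  and, whenever $s\in F$ and $\gamma\le\delta<\gamma'$, we have
  $f'(i,\delta)>s(i)$ for almost all $i\in\dom(s)$.

  The union of a decreasing sequence of length $\le\kappa$ is a lower bound. Two
  conditions with the same $\gamma$ whose functions $f$ agree on their common
  domain are compatible. As $(\kappa^+)^\kappa=\kappa^+$, the $\Delta$-system
  lemma gives the $\lambda$-cc. So cardinals are preserved and no
  $\kappa$-sequences are added.

  We can freely enlarge $u$ and then $F$. To increase $\gamma$, enumerate $u$
  without repetitions as $(i_\xi)_{\xi<|u|}$ and $F$ as $(s_\eta)_{\eta<|F|}$. For
  all new $\delta$ set
  \[
    f'(i_\xi,\delta)=\sup\{s_\eta(i_\xi)+1:\eta\le\xi,\ i_\xi\in\dom(s_\eta)\}.
  \]
  So the union of the functions $f$ in the generic filter witnesses $(*)$.
\end{proof}

This forcing preserves $\theta^{<\theta}=\theta$ and normality of ideals on
$\kappa$. It changes neither $\NS$ nor the runs of our games on $\kappa$. So for
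Theorem~\ref{thm:force} we may make the following assumption, which is in force
until the end of Section~\ref{sec:PD}.

\begin{Asm}
  $\theta^{<\theta}=\theta$, $2^\kappa=\kappa^+$, $\lambda=\kappa^{++}$,
  $\square_\kappa$ holds, and $b$ witnesses $(*)$.
\end{Asm}

\begin{Lem}\label{lem:y}
  There are sets $y^e_\delta$, for $e=(i,\alpha)\in\lambda\times\kappa$ and
  $\delta<\kappa^+$, with the properties below. Here $\delta$ is called
  \emph{$e$-active} if it is a limit ordinal and $y^e_\delta\cap\delta$ is
  unbounded in $\delta$.
  \begin{enumerate}
    \item[(a)] $y^e_\delta$ is a closed subset of $\delta+1$ of size $\le\theta$,
      and $\delta\in y^e_\delta$.
    \item[(b)] If $\beta\in y^e_\delta$, then $y^e_\beta=y^e_\delta\cap(\beta+1)$.
    \item[(c)] If $i<\lambda$ and $\beta<\delta$, then
      $\beta\in y^{i,\alpha}_\delta$ for almost all $\alpha$.
    \item[(d)] If a limit ordinal $\delta$ is not $e$-active, then there is a
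      club in $\delta$ none of whose limit points is $e$-active.
    \item[(e)] For every partial function $s$ from $\lambda$ to $\kappa$ of size
      $\le\kappa$ there is $\delta(s)<\kappa^+$ such that each $\delta>\delta(s)$
      is $(i,s(i))$-active for fewer than $\kappa$ many $i\in\dom(s)$.
  \end{enumerate}
\end{Lem}

\begin{proof}
  Let $(C_\delta)$ be a $\square_\kappa$-sequence, and let $\acc(\delta)$ be the
  set of limit points of $C_\delta$ below $\delta$. For $\beta\in\acc(\delta)$ we
  have $\acc(\beta)=\acc(\delta)\cap\beta$, and this set has size $<\kappa$.

  Fix $i$ and drop it from the notation. By recursion on $\delta$ we define the
  sets $y^\alpha_\delta$ and, for limit $\delta$, an ordinal
  $\ind(\delta)\le\kappa$. We maintain (a)--(c) and:
  \begin{itemize}
    \item $\delta$ is $\alpha$-active iff $\alpha\ge\ind(\delta)$;
    \item if $|\acc(\delta)|<\kappa$, then $\ind(\delta)<\kappa$;
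    \item if $\beta\in\acc(\delta)$, then $\ind(\beta)<\ind(\delta)$, and
      $\beta\in y^\alpha_\delta$ for all $\alpha\ge\ind(\beta)$.
  \end{itemize}
  Set $y^\alpha_0=\{0\}$ and $y^\alpha_{\delta+1}=y^\alpha_\delta\cup\{\delta+1\}$.
  Now let $\delta$ be a limit.

  \emph{Case 1: $\acc(\delta)$ is bounded in $\delta$.} Then $\cf(\delta)=\omega$.
  Choose $\delta_0<\delta_1<\cdots$ cofinal in $\delta$, where
  $\delta_0=\max(\acc(\delta)\cup\{0\})$. By (c) there is $\ind(\delta)<\kappa$
  such that $\delta_n\in y^\alpha_{\delta_{n+1}}$ for all $n$ and all
  $\alpha\ge\ind(\delta)$. We take it larger than $b(i,\delta)$, and larger than
  $\ind(\delta_0)$ if $\delta_0\ne0$. Set
  \[
    y^\alpha_\delta=\begin{cases}
      \{\delta\}\cup y^\alpha_{\delta_0}&\text{if }\alpha<\ind(\delta),\\
      \{\delta\}\cup\bigcup_n y^\alpha_{\delta_n}&\text{otherwise.}
    \end{cases}
  \]
  By (b), the sets in the last union end-extend each other. This gives (a)--(c).
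  The last inductive requirement is inherited from $\delta_0$.

  \emph{Case 2: $\acc(\delta)$ is unbounded in $\delta$.} Set
  \[
    \ind(\delta)=\sup_{\beta\in\acc(\delta)}\ind(\beta),\qquad
    y^\alpha_\delta=\{\delta\}\cup
    \bigcup\{y^\alpha_\beta:\beta\in\acc(\delta),\ \ind(\beta)\le\alpha\}.
  \]
  The function $\ind$ is strictly increasing on $\acc(\delta)$, with values below
  $\kappa$. It is also continuous there, since Case 2 applies at the limit points
  of $\acc(\delta)$. So the union has fewer than $\kappa$ terms, and by induction
  they end-extend each other. If $\alpha\ge\ind(\delta)$, every
  $\beta\in\acc(\delta)$ contributes a term, and $\delta$ is $\alpha$-active. If
  $\alpha<\ind(\delta)$, then by continuity there is no term or a last term. So
  $y^\alpha_\delta$ is again closed, and $\delta$ is not $\alpha$-active. The
  remaining requirements are immediate.

  For (d), use $\{\delta_n:n<\omega\}$ in Case 1 and
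  $\{\beta\in\acc(\delta):\ind(\beta)>\alpha\}$ in Case 2.

  For (e), choose $\delta(s)$ such that the conclusion of $(*)$ holds above
  $\delta(s)$. Given a limit $\delta>\delta(s)$, let $\beta$ be the least element
  of $\acc(\delta)\cup\{\delta\}$ above $\delta(s)$. Then $\beta$ falls under
  Case~1, and it does not depend on $i$. If $\delta$ is $(i,s(i))$-active, then
  in the construction for $i$ we have
  $s(i)\ge\ind(\delta)\ge\ind(\beta)>b(i,\beta)$. This happens for fewer than
  $\kappa$ many $i$.
\end{proof}

Set $Z=\lambda\times\kappa\times\kappa^+$,
$Z_\delta=\lambda\times\kappa\times\delta$ and
$Y^e_\delta=\{e\}\times y^e_\delta$. A subset of $Z$ is \emph{small} if it is
covered by finitely many of the sets $Y^e_\delta$. It is \emph{thin} if its
intersection with every small set is finite.

\begin{Lem}\label{lem:part}
  For each $\delta<\kappa^+$ there is a partition $\Pi_\delta$ of $Z_\delta$ into
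  small sets such that every small set meets only finitely many pieces. Each
  piece is contained in a single set $\{e\}\times\delta$.
\end{Lem}

\begin{proof}
  We treat each $e$ separately, so we drop $e$ and partition $\delta$, by
  induction on $\delta$. At a successor step, add a singleton.

  Let $\delta$ be a limit. If $\delta$ is active, let $C=y_\delta\cap\delta$.
  Otherwise let $C$ be a club as in (d). Add $0$ to $C$. The pieces of
  $\Pi_\delta$ are the nonempty ones among $y_\delta\cap\delta$ and the sets
  $(\pi\cap[c,c'))\setminus y_\delta$, where $c<c'$ are consecutive elements of
  $C$ and $\pi\in\Pi_{c'}$.

  It suffices to show, for every $\gamma$, that $y_\gamma\setminus y_\delta$ meets
  only finitely many intervals $[c,c')$. Otherwise choose an increasing
  $\omega$-sequence of points of $y_\gamma\setminus y_\delta$ from different
  intervals, with supremum $\eta\le\delta$. By (a) and (b),
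  $y_\eta=y_\gamma\cap(\eta+1)$, so $\eta$ is active. Also, $\eta$ is $\delta$ or
  a limit point of $C$. By the choice of $C$, the ordinal $\delta$ is active and
  $\eta\in y_\delta$. Hence $y_\gamma\cap(\eta+1)=y_\eta\subseteq y_\delta$, a
  contradiction.
\end{proof}

\section{Forcing all ideals on $\kappa$ to be bad}\label{sec:BM}

\subsection{The forcing}

\begin{Def}
  $P$ is the set of partial functions $p$ from $Z$ to $\{0,1\}$ such that
  $\dom(p)$ is covered by fewer than $\theta$ small sets and $p^{-1}(1)$ is thin.
  We let $q\le p$ iff $q\supseteq p$. The elements of $p^{-1}(1)$ are the
  \emph{ones} of $p$, and $\supp(p)$ is the set of those $e$ for which $\dom(p)$
  meets $\{e\}\times\kappa^+$.
\end{Def}

A condition has size at most $\theta$, fewer than $\theta$ ones, and a support of
size $<\theta$. Restrictions of conditions are conditions, and so is the union of
two conditions that agree on their common domain. So if
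$P\rest X=\{p\in P:\dom(p)\subseteq X\}$, then $P$ is the product of $P\rest X$ and
$P\rest(Z\setminus X)$, for every $X\subseteq Z$.

Let $P_\delta=P\rest Z_\delta$, and let $P'_\delta$ consist of those conditions
whose domain is a union of pieces of $\Pi_\delta$.

\begin{Lem}\label{lem:basic}
  Every condition of $P_\delta$ can be extended to one in $P'_\delta$ by adding
  zeros. The forcing $P$ is $\kappa$-cc, adds no sequences of ordinals of length
  $<\theta$, and forces $2^\theta=2^\kappa=\lambda$.
\end{Lem}

\begin{proof}
  By Lemma~\ref{lem:part}, the domain of a condition meets fewer than $\theta$
  pieces. This gives the first claim. By the same lemma, a $\{0,1\}$-valued
  function on a union of fewer than $\theta$ pieces is a condition iff it has
  finitely many ones on each piece. So $P'_\delta$ is a $<\theta$-support product
  of antichains of size $\le\theta$. It is $<\theta$-closed, and it is
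  $\kappa$-cc because $\theta^{<\theta}=\theta$.

  Any $\kappa$ many conditions lie in a single $P_\delta$. So $P$ is
  $\kappa$-cc, and every name for a sequence of at most $\kappa$ ordinals is
  equivalent to a $P_\delta$-name for some $\delta$. In particular no sequences of
  length $<\theta$ are added.

  Finally $|P|=\lambda=\lambda^\kappa$, so $2^\kappa\le\lambda$ is forced. The
  restrictions of the generic function to $\{i\}\times\theta\times\{0\}$ give
  $\lambda$ distinct subsets of $\theta$.
\end{proof}

Let $G$ be generic and $g=\bigcup G$. Every small set is contained in the domain
of an element of $G$. So $g$ is defined on all of $Z$, and $g^{-1}(1)$ is thin. A
condition belongs to $G$ iff it is a subset of $g$. For $i<\lambda$ and
$\beta<\kappa^+$ set
\[
  A_{i,\beta}=\{\alpha<\kappa: g(i,\alpha,\beta)=1\}.
\]
Thinness gives:
\begin{equation}\label{eq:thin}
  \text{If $w\subseteq y^{i,\alpha}_\delta$ is infinite, then }
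  \alpha\notin\bigcap_{\beta\in w}A_{i,\beta}.
\end{equation}

\subsection{The strategy for empty}

\begin{Lem}\label{lem:generic}
  In $V[G]$, let $\J$ be a $\kappa$-complete ideal on $\kappa$. Then there is
  $i<\lambda$ such that for every $\J$-positive $B$, the set $B\cap A_{i,\beta}$ is
  $\J$-positive for all sufficiently large $\beta<\kappa^+$.
\end{Lem}

\begin{proof}
  Suppose that $p$ forces $\dot\J$ to be a counterexample, and work in $V$. For
  each $i<\lambda$ there are $p_i\le p$, $\beta_i<\kappa^+$ and a nice
  $P_{\beta_i}$-name $\dot B_i$ for a subset of $\kappa$ such that
  \[
    p_i\Vdash \dot B_i\notin\dot\J\ \text{ and }\
    \dot B_i\cap\dot A_{i,\beta_i}\in\dot\J.
  \]
  (First choose a nice name for a set witnessing that $i$ fails. It mentions at
  most $\kappa$ conditions. Then decide a sufficiently large $\beta_i$.) Choose
  $u_i\in[\lambda]^{\le\kappa}$ with $i\in u_i$, and $\delta_i<\kappa^+$, such that
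  $p_i$ and all conditions mentioned in $\dot B_i$ lie in $P\rest X_i$, where
  $X_i=u_i\times\kappa\times\delta_i$.

  As $(\kappa^+)^\kappa<\lambda$, there is $L\subseteq\lambda$ of size $\lambda$ on
  which $\delta_i$ has a constant value $\delta$ and the sets $u_i$ form a
  $\Delta$-system, with kernel $u$ disjoint from $L$. Set
  $X=u\times\kappa\times\delta$ and $P^*=P'_\delta\cap(P\rest X)$. Then $P^*$ is
  dense in $P\rest X$ and has size at most $\kappa^{<\theta}=\kappa$. For $i\in L$
  let
  \[
    R_i=\{(\alpha,r)\in\kappa\times P^*:
    (\exists q\le p_i)\ q\Vdash\alpha\in\dot B_i\text{ and }q\rest X\subseteq r\}.
  \]
  Since $\dot B_i$ is a $P\rest(X_i\cap Z_{\beta_i})$-name, a witness $q$ can
  always be restricted so that
  \begin{equation}\label{eq:dom}
    \dom(q)\subseteq\dom(p_i)\cup(X_i\cap Z_{\beta_i}).
  \end{equation}
  There are only $\kappa^+$ possible values for $R_i$. So we can shrink $L$ to a
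  set of size $\theta$ on which $R_i$ is constant. Let $a$ be the set of second
  coordinates of elements of $\bigcup_{i\in L}\supp(p_i)$, so $|a|\le\theta$. Fix
  $k\in L$. We claim that
  \begin{equation}\label{eq:cover}
    p_k\Vdash\dot B_k\setminus a\subseteq
    \bigcup\{\dot B_i\cap\dot A_{i,\beta_i}: i\in L,\ p_i\in\dot G\}.
  \end{equation}

  Let $\alpha\notin a$, and let $q'\le p_k$ force $\alpha\in\dot B_k$. Extending
  $q'$, we may assume $q'\rest X\in P^*$. Then $(\alpha,q'\rest X)\in R_k$. As
  $|\supp(q')|<\theta$, there is $i\in L$ such that $\supp(q')$ is disjoint from
  $(u_i\setminus u)\times\kappa$. Let $q$ witness $(\alpha,q'\rest X)\in R_i$ and
  satisfy \eqref{eq:dom}. The domains of $q$ and $q'$ meet only inside $X$, and
  there the two functions agree. The point $(i,\alpha,\beta_i)$ is not in
  $\dom(q')$, because $i\in u_i\setminus u$. It is not in $\dom(q)$, by
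  \eqref{eq:dom} and $\alpha\notin a$. So we can extend $q\cup q'$ by the value $1$
  at this point. The resulting condition extends $p_i$ and forces
  $\alpha\in\dot B_i\cap\dot A_{i,\beta_i}$. This proves \eqref{eq:cover}.

  By $\kappa$-completeness, $p_k$ forces $\dot B_k\in\dot\J$, a contradiction.
\end{proof}

\begin{Cor}\label{cor:bad}
  In $V[G]$, every $\kappa$-complete ideal $\J$ on $\kappa$ is bad.
\end{Cor}

\begin{proof}
  Let $i$ be as in Lemma~\ref{lem:generic}. In $\BM_{\le\omega}(\J)$, empty opens
  with $\kappa$ and answers nonempty's $n$-th move $B_n$ with a positive set
  $B_n\cap A_{i,\beta_n}$, where the $\beta_n$ are strictly increasing. Let
  $\delta=\sup_n\beta_n$. By \ref{lem:y}(c), $y^{i,\alpha}_\delta$ contains all
  $\beta_n$ for almost all $\alpha$. By \eqref{eq:thin}, the intersection of the
  moves is bounded, so it is in $\J$.

  Now let $\tau$ be a strategy of nonempty in the ideal game. For a large regular
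  $\chi$, choose $N\prec H(\chi)$ of size $\kappa$ such that
  $\kappa+1\subseteq N$, $\{\tau,\J,g,i\}\subseteq N$, and $\delta=N\cap\kappa^+$
  has cofinality $\omega$. Fix a countable cofinal $w\subseteq\delta$, and
  $\alpha^*<\kappa$ such that $w\subseteq y^{i,\alpha}_\delta$ for all
  $\alpha\ge\alpha^*$.

  Empty opens with $\kappa\setminus\alpha^*$ and continues as before, but with
  $\beta_n\in w$. This is possible: inductively all moves are in $N$, so by
  elementarity the bound that Lemma~\ref{lem:generic} gives for $B_n$ can be taken
  below $\delta$. By \eqref{eq:thin} the intersection of this run is empty. So
  $\tau$ is not winning.
\end{proof}

\section{Preserving the pressing down strategies}\label{sec:PD}

Work in $V$. Fix a normal ideal $\I$ on $\kappa$, a positive set $S_0$, and a
winning strategy $\sigma$ of nonempty for $\PD_{<\theta}(\I,S_0)$. Positions refer
to $\sigma$.

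\subsection{Roots}

Let $T\subseteq\kappa$ be unbounded, and let $(p_\xi)_{\xi\in T}$ be a sequence of
partial functions on $Z$. A condition $r$ is the \emph{root} of this sequence if
$r\subseteq p_\xi$ for all $\xi\in T$, and each $z\notin\dom(r)$ lies outside
$\dom(p_\xi)$ for almost all $\xi$. The root then contains every function that is
contained in all $p_\xi$. Moreover,
\begin{equation}\label{eq:root}
  \text{if $W\subseteq Z$ and $|W|\le\theta$, then
  $p_\xi\rest W=r\rest W$ for almost all $\xi$.}
\end{equation}
So if the $p_\xi$ are conditions, every $q\le r$ is compatible with almost all of
them.

\begin{Lem}\label{lem:root}
  Let $t$ be a position and $p_\xi\in P'_\delta$ for $\xi\in T(t)$.
  \begin{enumerate}
    \item There is an extension $t'$ of $t$ such that $(p_\xi)_{\xi\in T(t')}$ has
      a root.
    \item If $(p_\xi)_{\xi\in T(t)}$ has the root $r$, then $r$ forces that
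      $\{\xi\in T(t):p_\xi\in\dot G\}$ is $\bar\I$-positive.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (1) List the pieces of $\Pi_\delta$ that make up $\dom(p_\xi)$ as
  $(\pi_k(\xi))_{k<m(\xi)}$, with $m(\xi)<\theta$. By Lemma~\ref{lem:hom} we can
  make $m$ constant, and then each $\pi_k$ constant or injective. If $\pi_k$ is
  constant, then $p_\xi\rest\pi_k$ has at most $\theta$ possible values, so we can
  make it constant too. Let $r$ be the union of these constant restrictions. A
  point outside $\dom(r)$ lies in $\pi_k(\xi)$ for at most one $\xi$, for each $k$.
  So $r$ is the root.

  (2) Given $q\le r$ and $A\in\I$, there is $\xi\in T(t)\setminus A$ such that
  $p_\xi$ is compatible with $q$. So $q$ does not force the set in question to be
  contained in $A$.
\end{proof}

\subsection{Towers}

The union of a decreasing $\omega$-sequence in $P$ need not be a condition. The
next definition lists the precautions that get nonempty past the limit rounds.

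\begin{Def}
  A \emph{tower} of length $\zeta$, where $0<\zeta<\theta$, is a sequence in $V$
  that specifies for each $\varepsilon<\zeta$ a position $t_\varepsilon$, an ordinal
  $\delta_\varepsilon<\kappa^+$, a sequence
  $(p^\varepsilon_\xi)_{\xi\in T_\varepsilon}$ in $P'_{\delta_\varepsilon}$ with a
  root $r_\varepsilon$, and a set $\mathcal E_\varepsilon$ of fewer than $\theta$
  functions from $T_\varepsilon$ to $\lambda\times\kappa$. Here
  $T_\varepsilon=T(t_\varepsilon)$. Writing
  $p^{<\varepsilon}_\xi=\bigcup_{\nu<\varepsilon}p^\nu_\xi$, we require the
  following for all $\varepsilon<\zeta$ and $\xi\in T_\varepsilon$.
  \begin{enumerate}
    \item[(T1)] If $\nu<\varepsilon$, then $t_\varepsilon$ extends $t_\nu$,
      $\delta_\nu<\delta_\varepsilon$, and $p^\varepsilon_\xi\le p^\nu_\xi$.
    \item[(T2)] If $\nu\le\varepsilon$, then every piece of $\Pi_{\delta_\nu}$ that
      contains a one of $p^\varepsilon_\xi$ is a subset of
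      $\dom(p^\varepsilon_\xi)$.
    \item[(T3)] If
      $e\in\supp(p^{<\varepsilon}_\xi)\setminus\supp(r_\varepsilon)$, then
      $p^\varepsilon_\xi$ and $p^{<\varepsilon}_\xi$ have the same ones in
      $Y^e_{\delta_\varepsilon}$.
    \item[(T4)] $\supp(p^\varepsilon_\xi)=\{e(\xi):e\in\mathcal E_\varepsilon\}$.
      Each of the two coordinates of each $e\in\mathcal E_\varepsilon$ is constant
      or injective.
    \item[(T5)] If $\nu<\varepsilon$ and the first coordinate of
      $e\in\mathcal E_\nu$ is injective, then
      $\delta_\varepsilon>\delta(\ran(e))$.
  \end{enumerate}
\end{Def}

In (T5), $\ran(e)$ is a partial function from $\lambda$ to $\kappa$, and
$\delta(\ran(e))$ is the bound from \ref{lem:y}(e). By (T1), the roots of a tower
form a decreasing sequence of conditions.

\begin{Lem}\label{lem:limit}
  Given a tower of length $\zeta$, set $t=\bigcup_{\varepsilon<\zeta}t_\varepsilon$,
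  and assume that $r=\bigcup_{\varepsilon<\zeta}r_\varepsilon$ is a condition. Then
  $r$ is the root of $(p^{<\zeta}_\xi)_{\xi\in T(t)}$, and $p^{<\zeta}_\xi$ is a
  condition for almost all $\xi\in T(t)$.
\end{Lem}

\begin{proof}
  The first claim holds because $\zeta<\kappa$ and $\kappa$ is regular. For the
  second we may assume that $\zeta$ is a limit. Set $p_\xi=p^{<\zeta}_\xi$ and
  $\delta=\sup_{\varepsilon<\zeta}\delta_\varepsilon$. The domain of $p_\xi$ is
  covered by fewer than $\theta$ small sets, so only thinness has to be checked.

  Fix $\nu<\zeta$. If a piece of $\Pi_{\delta_\nu}$ contains a one of $p_\xi$, then
  by (T2) it is contained in the domain of a single condition
  $p^\varepsilon_\xi$. So it contains only finitely many ones of $p_\xi$. By
  Lemma~\ref{lem:part}, the ones of $p_\xi$ in $Z_{\delta_\nu}$ form a thin set.

  This takes care of $Y^e_\gamma$ whenever $y^e_\gamma\cap\delta$ is bounded in
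  $\delta$. If it is unbounded, then by \ref{lem:y}(a),(b) the ordinal $\delta$ is
  $e$-active and $y^e_\gamma\cap\delta=y^e_\delta\cap\delta$. There are fewer than
  $\theta$ functions in $\bigcup_{\nu<\zeta}\mathcal E_\nu$. So by (T4) it suffices
  to fix $\nu<\zeta$ and $e\in\mathcal E_\nu$, and to prove for almost all $\xi$:
  \[
    \text{$\delta$ is not $e(\xi)$-active, or $p_\xi$ has finitely many ones in
    $Y^{e(\xi)}_\delta$.}
  \]
  Write $e(\xi)=(i(\xi),\alpha(\xi))$.

  \emph{Case 1: $i$ is injective.} By (T5), $\delta>\delta(\ran(e))$. So $\delta$
  is $e(\xi)$-active for fewer than $\kappa$ many $\xi$.

  \emph{Case 2: $i$ and $\alpha$ are constant.} Then $Y^{e(\xi)}_\delta$ is a fixed
  set of size $\le\theta$. By \eqref{eq:root}, almost all $p_\xi$ have the same
  restriction to this set as the condition $r$.

  \emph{Case 3: $i$ is constant and $\alpha$ is injective.} For almost all $\xi$ we
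  have $e(\xi)\notin\supp(r)$ and, by \ref{lem:y}(c),
  $\{\delta_\varepsilon:\varepsilon<\zeta\}\subseteq y^{e(\xi)}_\delta$. Fix such a
  $\xi$, and let $\nu<\varepsilon<\zeta$. By \ref{lem:y}(b),
  \[
    Y^{e(\xi)}_\delta\cap\dom(p^\varepsilon_\xi)\subseteq
    Y^{e(\xi)}_\delta\cap Z_{\delta_\varepsilon}\subseteq
    Y^{e(\xi)}_{\delta_\varepsilon}.
  \]
  So by (T3), step $\varepsilon$ adds no ones in $Y^{e(\xi)}_\delta$. Hence all ones
  of $p_\xi$ in this set belong to the condition $p^\nu_\xi$.
\end{proof}

\begin{Lem}\label{lem:step}
  In the situation of Lemma~\ref{lem:limit}, let $q\le r$, and let $\dot f$ be a
  name for a regressive function on $\kappa$. Then the tower can be extended to
  length $\zeta+1$ such that $r_\zeta\le q$ and, for some $\eta<\kappa$,
  $p^\zeta_\xi\Vdash\dot f(\xi)=\eta$ for all $\xi\in T_\zeta$.
\end{Lem}

\begin{proof}
  By Lemma~\ref{lem:limit} and \eqref{eq:root}, $p^{<\zeta}_\xi\cup q$ is a
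  condition for almost all $\xi\in T(t)$. Extend $t$ to remove the exceptions.
  Choose $\delta_\zeta$ above all earlier $\delta_\varepsilon$ and as large as (T5)
  demands. We also require that $P_{\delta_\zeta}$ contains $q$ and, for every
  $\xi$, a maximal antichain of $P$ deciding $\dot f(\xi)$.

  For each $\xi$, we extend $p^{<\zeta}_\xi\cup q$ within $P_{\delta_\zeta}$ to a
  condition $p^\zeta_\xi$, in this order:
  \begin{enumerate}
    \item[(i)] For every $e\in\supp(p^{<\zeta}_\xi)$, give the value $0$ to all
      points of $Y^e_{\delta_\zeta}\cap Z_{\delta_\zeta}$ that have no value yet.
    \item[(ii)] Decide $\dot f(\xi)$.
    \item[(iii)] Add zeros to satisfy (T2), and further zeros to get into
      $P'_{\delta_\zeta}$.
  \end{enumerate}
  Step (iii) is possible because there are fewer than $\theta$ ones and fewer than
  $\theta$ partitions to consider.

  The value decided in (ii) is a regressive function of $\xi$, so we can extend the
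  position to make it constant. Next we use Lemma~\ref{lem:root}(1) to get a root
  $r_\zeta$. Finally we enumerate each $\supp(p^\zeta_\xi)$ in length $<\theta$. By
  Lemma~\ref{lem:hom} we make this length constant, and both coordinates of every
  entry constant or injective. This gives $t_\zeta$ and $\mathcal E_\zeta$ as in
  (T4).

  All $p^\zeta_\xi$ contain $q$, so $r_\zeta\le q$. In particular
  $\supp(q)\subseteq\supp(r_\zeta)$, and (T3) follows from (i).
\end{proof}

\subsection{The strategy for nonempty}

\begin{Lem}\label{lem:win}
  Let $S'\in V[G]$ be a subset of $\kappa$. Assume that there is a tower of length
  $1$ with $r_0\in G$ and $\{\xi\in T_0:p^0_\xi\in G\}\subseteq S'$. Then nonempty
  wins $\PD_{<\theta}(\bar\I,S')$ in $V[G]$.
\end{Lem}

\begin{proof}
  Nonempty adds one level to the tower in each round, keeping all roots in $G$.
  Suppose that $\zeta<\theta$ levels have been built. Each level is in $V$, so by
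  Lemma~\ref{lem:basic} their sequence is in $V$, and it is a tower. The union $r$
  of the roots is in $V$, and its domain is covered by fewer than $\theta$ small
  sets. Since $r\subseteq g$, its ones form a thin set. So $r$ is a condition, and
  $r\in G$.

  Let empty play $f$, and choose a name $\dot f$ for it that is forced to be
  regressive. The roots $r_\zeta$ of the extensions provided by
  Lemma~\ref{lem:step} form a set in $V$ that is dense below $r$. So nonempty can
  choose such an extension with $r_\zeta\in G$, and play
  \[
    \{\xi\in T_\zeta:p^\zeta_\xi\in G\}.
  \]
  This set is $\bar\I$-positive by Lemma~\ref{lem:root}(2), and $f$ is constant on
  it. By (T1) it is contained in $S'$ and in nonempty's earlier moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
  Use the forcing of Lemma~\ref{lem:prep}, followed by $P$. Part (1) is
  Lemma~\ref{lem:basic} and Corollary~\ref{cor:bad}. Part (2) follows from
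  \ref{thm:old}(3). For (3), apply Lemma~\ref{lem:win} with $S_0=S$ and
  $p^0_\xi=\emptyset$.

  For (4), let $q$ force that $\dot S'\subseteq S$ is $\bar\I$-positive. Let $S_0$
  be the set of $\xi$ for which some $q_\xi\le q$ forces $\xi\in\dot S'$. Then $S_0$
  is an $\I$-positive subset of $S$, so there is a winning strategy $\sigma$ for
  $S_0$. Choose $\delta_0$ such that all $q_\xi$ are in $P_{\delta_0}$, and extend
  them to $p^0_\xi\in P'_{\delta_0}$. As at the end of the proof of
  Lemma~\ref{lem:step}, pass to a position that gives a root $r_0\le q$ and (T4).
  We get a tower of length $1$, since (T2) holds in $P'_{\delta_0}$ and the other
  requirements are vacuous. By Lemma~\ref{lem:win}, $r_0$ forces that nonempty wins
  $\PD_{<\theta}(\bar\I,\dot S')$. As $q$ was arbitrary, (4) follows by density.
\end{proof}

\section{Ideals on arbitrary sets}\label{sec:all}

The following argument is well known; it goes back to Silver and Solovay (cf.\
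\cite[Section 2]{HSTW}).

\begin{Lem}\label{lem:emb}
  Assume that nonempty wins $\PD_{<\theta}(\kappa)$, and let $H$ be generic for the
  $\sigma$-closed collapse of $2^\kappa$ to $\omega_1$. In $V[H]$ there is a normal
  $V$-ultrafilter $D$ on $\kappa$ whose ultrapower $j:V\to M$ is wellfounded, has
  critical point $\kappa$, and is closed under $\omega$-sequences.
\end{Lem}

\begin{proof}
  In $V[H]$, let empty play all regressive functions of $V$ in $\omega_1$ rounds.
  The proper initial segments of this run are in $V$, so nonempty can answer with a
  winning strategy from $V$. Let $D$ consist of the subsets of $\kappa$ in $V$ that
  contain one of the answers. Then $D$ is a normal $V$-ultrafilter without bounded
  sets. Countable sequences of elements of $V$ are in $V$, and $D$ is closed under
  countable intersections. So the ultrapower is wellfounded. It is closed under
  $\omega$-sequences because any $\omega$-sequence of representing functions is in
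  $V$.
\end{proof}

So if nonempty wins $\PD_{<\theta}(\kappa)$ and $0^\dagger$ does not exist, then by
\ref{thm:old}(4) there is a $\kappa$-model $L[U]$, and there is no $\rho$-model for
$\rho<\kappa$.

\begin{Lem}\label{lem:all}
  Assume that $0^\dagger$ does not exist, nonempty wins $\PD_{<\theta}(\kappa)$, and
  all $\kappa$-complete ideals on $\kappa$ are bad. Then all ideals are bad.
\end{Lem}

\begin{proof}
  Let $\J$ be an ideal, without loss of generality on a cardinal $\mu$. If empty
  wins the ideal game, then $\J$ is bad. So by \ref{thm:old}(1) we may assume that
  $\J$ is precipitous.

  Let $j$ be any generic ultrapower map of $\J$. Since $\J$ contains the singletons,
  the ordinal $[\mathrm{id}]$ is not in the range of $j$. So $j$ is nontrivial, and
  its critical point is $\kappa$ by \ref{thm:old}(4). It follows that $\J$ is
  $\kappa$-complete: a positive union of $\gamma<\kappa$ many sets from $\J$ would
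  force the critical point to be at most $\gamma$.

  By \ref{thm:old}(4),(5), $[\mathrm{id}]=j(h)(a)$ for some $a$ and some
  $h\in L[U]$ whose domain has size at most $\kappa$. Set $S=\ran(h)\cap\mu$. Then
  $[\mathrm{id}]\in j(S)$, so $S$ is positive, and therefore $|S|=\kappa$. The ideal
  $\J\cap\mathcal P(S)$ is a copy of a $\kappa$-complete ideal on $\kappa$, so it is
  bad. Empty can confine both games to subsets of $S$ with the first move. So $\J$
  is bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Start with $V=L[U]$ and force as in \ref{thm:old}(2). Now nonempty wins
  $\PD_{<\theta}(S)$ for all stationary $S\subseteq E^\kappa_\theta$. In particular
  $\theta^{<\theta}=\theta$, as noted after Lemma~\ref{lem:hom}.

  Next apply Theorem~\ref{thm:force}, with $\I=\NS$ and $S=E^\kappa_\theta$. This
  does not change $E^\kappa_\theta$. So the final model satisfies (1) and (3), and
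  all its $\kappa$-complete ideals on $\kappa$ are bad. It is a set forcing extension
  of $L[U]$, so $0^\dagger$ does not exist in it. Lemma~\ref{lem:all} gives (2).
\end{proof}

Theorem~\ref{thm:force} also strengthens the main result of \cite{KS}.

\begin{Cor}\label{cor:KS}
  The following is consistent relative to a measurable. There is a nowhere
  precipitous normal ideal $\I$ on $\omega_2$ such that nonempty wins
  $\PD_{<\omega_1}(\I,S)$ for all $\I$-positive $S$, and every $\omega_2$-complete
  ideal on $\omega_2$ is bad.
\end{Cor}

\begin{proof}
  By \cite[Section 2]{KS}, such an $\I$ can be obtained from a measurable. Apply
  Theorem~\ref{thm:force}. The preparation does not change the ideal games on the
  restrictions of $\I$, and $P$ is $\omega_2$-cc. So $\bar\I$ is nowhere precipitous
  by \ref{thm:old}(1),(3).
\end{proof}

\section{When a strategy does give an ideal}\label{sec:opt}

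\subsection{Below $0^\dagger$}

\begin{proof}[Proof of Theorem~\ref{thm:opt}(1)]
  Let $H$, $D$ and $j:V\to M$ be as in Lemma~\ref{lem:emb}, and let $L[U]$ be the
  $\kappa$-model. By \ref{thm:old}(4), $j\rest L[U]$ is the iteration map $i_\eta$
  for some $\eta\ge1$. Write $\kappa_\xi=i_\xi(\kappa)$.

  We claim that $\eta$ is finite. In $M$, the ordinal $j(\kappa)=\kappa_\eta$ is
  regular, and it is the least $\rho$ for which there is a $\rho$-model. Suppose
  $\eta\ge\omega$. The sequence $(\kappa_n)_{n<\omega}$ is in $M$. So in $M$ the
  ordinal $\kappa_\omega$ is singular, and by \ref{thm:old}(5) there is a
  $\kappa_\omega$-model. As $\kappa_\omega\le\kappa_\eta$, this is impossible.

  So there are $n<\omega$, a function $f:\kappa\to[\kappa]^n$ in $V$, and a
  condition $c$ of the collapse forcing that $\eta=n$ and
  $[f]_{\dot D}=\{\kappa_0,\dots,\kappa_{n-1}\}$. In $V$, set
  \[
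    \J=\{A\subseteq\kappa: c\Vdash A\notin\dot D\}.
  \]
  This ideal is normal because $\dot D$ is. Let $U^n$ be the $n$-th power of $U$, a
  measure on $[\kappa]^n$ in $L[U]$. Then:
  \begin{itemize}
    \item If $X\in U^n$, then $\kappa\setminus f^{-1}[X]\in\J$.
    \item If $A$ is positive and $F$ is an ordinal-valued function on $\kappa$, then
      $\{\xi\in A:F(\xi)=h(f(\xi))\}$ is positive for some ordinal-valued
      $h\in L[U]$.
  \end{itemize}
  For the second point, extend $c$ to force $A\in\dot D$, and further to decide an
  $h$ with $[F]_{\dot D}=j(h)(\{\kappa_0,\dots,\kappa_{n-1}\})$.

  Consider a generic ultrapower of $\J$. By the first point,
  $[h]_{U^n}\mapsto[h\circ f]$ is an order embedding of the ordinals of
  $\ult(L[U],U^n)$ into its ordinals. By the second point and genericity, this map
  is onto. So the generic ultrapower is wellfounded.
\end{proof}

\subsection{Small values of $2^\theta$}

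\begin{proof}[Proof of Theorem~\ref{thm:opt}(2)]
  We construct the ideal on $\kappa\times\kappa$. Call $A\subseteq\kappa\times\kappa$
  \emph{null} if for almost all $\alpha$, for almost all $\beta$,
  $(\alpha,\beta)\notin A$. The null sets form a $\kappa$-complete ideal. Write
  $A\subseteq^*B$ if $A\setminus B$ is null.

  First we find functions $H_X:\kappa\times\kappa\to\theta$, for
  $X\subseteq\kappa$, any two of which agree only on a null set. As
  $2^\theta\le\kappa^+$, there is an injection $c$ from the bounded subsets of
  $\kappa$ into $\kappa^+$. For $\gamma<\kappa^+$, fix injections
  $d_\gamma:\gamma\to\kappa$ and pairwise eventually different functions
  $l_\gamma:\kappa\to\kappa$. Given $X$, choose $\gamma<\kappa^+$ above all
  $c(X\cap\alpha)$, and let $k_X(\alpha)<\kappa$ code the pair
  \[
    \bigl(l_\gamma(\alpha),\ d_\gamma(c(X\cap\alpha))\bigr).
  \]
  The functions $k_X$ are pairwise eventually different. Fix injections
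  $\varphi_\beta:\beta\to\theta$ for $\beta<\kappa$. Let
  $H_X(\alpha,\beta)=\varphi_\beta(k_X(\alpha))$ if $k_X(\alpha)<\beta$, and
  $H_X(\alpha,\beta)=0$ otherwise. These functions are as required.

  Fix a winning strategy for $\PD_{<\theta}(\kappa)$. A \emph{double position} $w$
  consists of a position $t$ and positions $t_\alpha$ for $\alpha<\kappa$. The set
  \[
    W(w)=\{(\alpha,\beta):\alpha\in T(t),\ \beta\in T(t_\alpha)\}
  \]
  is not null. Double positions are extended coordinatewise, and an increasing
  sequence of length $<\theta$ has its union as an upper bound. By
  Lemma~\ref{lem:hom}, any $F:\kappa\times\kappa\to\theta$ is constant on $W(w')$ for
  some extension $w'$ of $w$: first make each $F(\alpha,\cdot)$ constant on
  $T(t_\alpha)$, then make the resulting value constant on $T(t)$.

  Given $w$, choose for every $X$ an extension $w_X$ that makes $H_X$ constant.
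  Since $\cf(2^\kappa)>\theta$, the constant is the same for $2^\kappa$ many $X$. For
  these $X$, the sets $W(w_X)$ have pairwise null intersections. Match these $X$ with
  the $2^\kappa$ functions $F:\kappa\times\kappa\to\theta$, and extend each $w_X$ to
  make the matching $F$ constant. Call the results the \emph{successors} of $w$.

  Start with any double position, take successors, and take unions at limits. We
  obtain non-null sets $W_v$, for $v\in(2^\kappa)^{<\theta}$, such that:
  \begin{itemize}
    \item $W_{v'}\subseteq W_v$ if $v'$ extends $v$;
    \item $W_v\cap W_{v'}$ is null if $v$ and $v'$ are incomparable;
    \item for every $v$, each $F:\kappa\times\kappa\to\theta$ is constant on $W_{v'}$
      for some $v'$ extending $v$.
  \end{itemize}
  Let $\J$ consist of the sets $A$ such that $W_v\subseteq^*A$ holds for no $v$. It
  contains the null sets, is closed under subsets, and does not contain
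  $\kappa\times\kappa$. Suppose $W_v\subseteq^*\bigcup_{\eta<\theta}A_\eta$. Let $F$
  send each point of the union to the least index of a set containing it, and all
  other points to $0$. If $v'$ extends $v$ and $F$ has the constant value $\eta$ on
  $W_{v'}$, then $W_{v'}\subseteq^*A_\eta$. So $\J$ is a $\kappa$-complete ideal.

  In $\BM_{<\theta}(\J)$, nonempty builds an increasing sequence of nodes
  $v_\varepsilon$ and plays sets that equal $W_{v_\varepsilon}$ modulo null sets. In
  round $\varepsilon$, let $v=\bigcup_{\nu<\varepsilon}v_\nu$. The intersection of
  the earlier moves contains $W_v$ modulo a null set, so it is $\J$-positive. Let
  empty play $A$, and choose $v'$ with $W_{v'}\subseteq^*A$. Then
  $W_{v'}\subseteq^*W_{v_\nu}$ for all $\nu<\varepsilon$. So $v'$ is comparable with
  every $v_\nu$, and hence with $v$. Nonempty sets $v_\varepsilon=v\cup v'$ and plays
  $A\cap W_{v_\varepsilon}$. This strategy is winning.
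\end{proof}

\end{document}
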